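\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Weakly dense orbits of linear operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every separable infinite dimensional Banach space supports a weakly hypercyclic operator which is not hypercyclic, and not even supercyclic. The operator is a nuclear perturbation of the identity. We also construct, on every such space, a nuclear operator which is weakly supercyclic but not supercyclic. This answers a question of Shkarin. In both cases the orbit is confined to a proper closed invariant set which is dense for the weak topology.
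\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a separable infinite dimensional Banach space over $\K=\R$ or $\mathbb C$. An operator $T$ on $X$ is \textit{hypercyclic} if some orbit $\{T^nx:n\ge0\}$ is dense, and \textit{supercyclic} if some projective orbit $\{\lambda T^nx:\lambda\in\K,\ n\ge0\}$ is dense. When density is only required for the weak topology, $T$ is called \textit{weakly hypercyclic} or \textit{weakly supercyclic}. We refer to \cite{BM09} for background.

Ansari \cite{An} and Bernal \cite{Be} proved that hypercyclic operators exist on every such $X$. Operators separating the weak notions from the norm ones have been found only on special spaces. The first weakly hypercyclic operator which is not hypercyclic is due to Chan and Sanders \cite{CS}. It is a bilateral weighted shift on $\ell_p(\Z)$, $2\le p<\infty$, and they asked for a similar shift when $p<2$. Shkarin \cite{Sh07} showed that there is none. He also obtained a weakly hypercyclic shift which is not supercyclic when $p>2$, and proved that no such shift exists when $p\le2$. Later \cite{Sh12} he gave further examples, including coanalytic Toeplitz operators, by means of criteria in which $T$ acts isometrically on a dense inner product subspace. Weakly supercyclic, non supercyclic operators on Hilbert space appear in \cite{San,BM06}.

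These methods do not apply to a general Banach space, where every operator may be a compact perturbation of a scalar \cite{AH}. Moreover, compactness tends to erase the difference between the two topologies. If $T$ commutes with a compact operator with dense range, then weak \emph{sequential} supercyclicity of $T$ implies supercyclicity, and likewise for hypercyclicity \cite[Proposition 6.1]{Sh07}; see also \cite{KD}. This leads to the following questions.
\begin{enumerate}
\item Does every separable infinite dimensional Banach space, for instance $\ell_1$, support a weakly hypercyclic operator which is not hypercyclic?
\item Can such an operator fail to be supercyclic? Can it commute with a compact operator with dense range?
\item (Shkarin \cite[Section 6]{Sh07}) Is there a compact operator which is weakly supercyclic but not supercyclic?
\end{enumerate}

We answer all of them affirmatively, on every $X$. Question (3) is settled in Theorem \ref{compact}, and questions (1) and (2) in Theorem \ref{main}. The operator in Theorem \ref{main} has the stronger property that no finite dimensional subspace has a dense orbit.

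The strategy comes from nonlinear dynamics. Homogeneous polynomials of degree at least two on a Banach space are never hypercyclic, but Cardeccia and Muro \cite{CM} found one with a weakly dense orbit. They showed that its Julia set, which is closed, invariant and nowhere dense, is weakly dense, and they made an orbit run through that set. A biorthogonal system then carried the construction to arbitrary spaces. We look for linear substitutes for the Julia set. For question (3) we use a union of invariant subspaces with independent annihilators. For questions (1) and (2) we use a common level set of invariant $2$-homogeneous polynomials.

Several other ingredients have precedents. Nuclear perturbations of the identity built on a biorthogonal system go back to \cite{An,Be}. Coupling an operator with its transpose to prevent hypercyclicity is an idea of Deddens, see \cite{Sal}. The example in Section \ref{seccompact} is related to the shifts with operator weights of \cite{BGM}. That weak hypercyclicity can be expressed by countably many norm open conditions was discovered by Shkarin \cite{Sh12}. Finally, Lemma \ref{completion} is a quantitative statement in the spirit of the approximation by nilpotent operators of \cite{AFV}.

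\section{Quadratic invariants for operators on Banach spaces}

\subsection{Preliminaries}
Throughout the paper $X$ is a separable infinite dimensional Banach space. We use the theorem of Ovsepian and Pe{\l}czy\'nski \cite{OP}: there are $(x_n)_n\subset X$ with dense linear span and $(x_n^*)_n\subset X^*$ such that
\begin{equation}\label{OP}
x_n^*(x_m)=\delta_{nm},\qquad \|x_n\|=1,\qquad \kappa:=\sup_n\|x_n^*\|<\infty .
\end{equation}
In particular $x_n^*(x)\to0$ for every $x\in X$.

For a nonempty finite set $Z\subset X$ and $k\in\N$, put
$$\rho_k(Z)=\sup_{f_1,\dots,f_k\in B_{X^*}}\ \min_{z\in Z}\ \max_{i\le k}|f_i(z)|.$$

\begin{lemma}\label{rho}
\begin{itemize}
\item[i)] If each point of $Z$ is moved by at most $\delta$, then $\rho_k(Z)$ changes by at most $\delta$.
\item[ii)] Let $O\subset X$ and $y\in X$. If for every $k$ there is a finite set $Z\subset O$ with $\rho_k(Z-y)<1/k$, then $y$ is in the weak closure of $O$.
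\item[iii)] If $\ell:\R^{2k+1}\to X$ is $\R$-linear and $\delta>0$, then the Euclidean unit sphere has a finite subset $F$ with $\rho_k(\ell(F))\le\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Statements i) and ii) follow from the definition. For iii), choose $F$ so that $\ell(F)$ is a $\delta$-net in the image of the sphere. Given $f_1,\dots,f_k\in B_{X^*}$, the conditions $f_i(\ell(\theta))=0$ are at most $2k$ real linear equations, so they have a solution $\theta$ of norm one. A point of the net within $\delta$ of $\ell(\theta)$ gives the estimate.
\end{proof}

\subsection{Operators with quadratic invariants}
We divide the system \eqref{OP} into two halves, and rescale the second one:
$$a_i=x_{2i-1},\qquad a_i^*=x_{2i-1}^*,\qquad b_i=i^2x_{2i},\qquad b_i^*=i^{-2}x_{2i}^*.$$
The formulas $\xi(x)=(a_i^*(x))_i$ and $\eta(x)=(b_i^*(x))_i$ define bounded operators $\xi:X\to c_0$ and $\eta:X\to\ell_1$. We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing between $c_0$ and $\ell_1$.

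Let $\mathcal M$ be the Banach space of matrices $A=(A_{ij})_{i,j\ge1}$ such that
$$|A|:=\sum_{i,j}j^2|A_{ij}|<\infty .$$
Such a matrix acts on $c_0$, and its transpose $A^t$ acts on $\ell_1$. We define
$$N_Ax=\sum_{i,j}A_{ij}\big(a_j^*(x)a_i-b_i^*(x)b_j\big),\qquad T_A=e^{N_A}.$$
The operator $N_A$ is nuclear and $\|N_A\|\le2\kappa|A|$. Hence $T_A-I$ is nuclear, and $A\mapsto T_A$ is continuous for the operator norm. Since $\xi N_A=A\xi$ and $\eta N_A=-A^t\eta$, we have $\xi T_A=e^A\xi$ and $\eta T_A=e^{-A^t}\eta$. Therefore the continuous $2$-homogeneous polynomials
$$Q_j(x)=\langle A^j\xi(x),\eta(x)\rangle,\qquad j\ge0,$$
satisfy $Q_j\circ T_A=Q_j$. Each orbit of $T_A$ lies in one of their common level sets.

\begin{proposition}\label{obstruction}
Suppose that $T_A$ is weakly hypercyclic. Then $\bigcup_{n\ge0}T_A^nE$ is nowhere dense for every finite dimensional subspace $E\subset X$.
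\end{proposition}
\begin{proof}
Let $x$ have a weakly dense orbit. The vectors $A^j\xi(x)$, $j\ge0$, are linearly independent. Otherwise they would span a finite dimensional $A$-invariant subspace $H\subset c_0$, and the orbit would lie in the proper closed subspace $\xi^{-1}(H)$.

Let $r=\dim E$ and $\Psi=(Q_0,\dots,Q_r)$. If $v$ is a finitely supported sequence, then
$$\Psi\Big(x+\sum_iv_ib_i\Big)=\Psi(x)+\big(\langle A^j\xi(x),v\rangle\big)_{j=0}^r .$$
By the independence just proved, $\Psi$ maps $X$ onto $\K^{r+1}$.

The restrictions $Q_j|_E$ are $r+1$ polynomials in $r$ variables. So there is a nonzero polynomial $\Phi$ on $\K^{r+1}$ such that $\Phi\circ\Psi$ vanishes on $E$. By invariance it vanishes on every $T_A^nE$. As $\Psi$ is onto, $\Phi\circ\Psi$ is a nonzero continuous polynomial on $X$, and its zero set is closed and nowhere dense.
\end{proof}

We regard $\K^d$, and the $d\times d$ matrices, as infinite sequences and matrices padded with zeros. On them $\|\cdot\|$ denotes the Euclidean norm and the corresponding operator norm. For $u,v\in\K^d$ let $\iota(u,v)=\sum_i(u_ia_i+v_ib_i)$. If $A$ is a $d\times d$ matrix, then
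\begin{equation}\label{finite}
T_A^n\,\iota(u,v)=\iota(e^{nA}u,e^{-nA^t}v),
\end{equation}
and we have the estimates
\begin{equation}\label{crude}
|A|\le d^4\|A\|,\qquad \|\iota(u,v)\|\le d^3(\|u\|+\|v\|).
\end{equation}

\section{Weakly supercyclic compact operators}\label{seccompact}

The example of this section is explicit, and it does not use the operators $T_A$. The role of the Julia set is played by a union of subspaces.

\subsection{A remark on weak density}
\begin{lemma}\label{union}
Let $(M_k)_{k\ge1}$ be linear subspaces of $X$. Suppose that every sequence $(g_k)_k$ with $0\ne g_k\in M_k^\perp$ is linearly independent. Then $\bigcup_kM_k$ is weakly dense.
\end{lemma}
\begin{proof}
Let $y\in X$ and let $E\subset X^*$ be a finite dimensional subspace. By hypothesis $E\cap M_k^\perp=\{0\}$ for some $k$. Then the evaluation map $M_k\to E^*$ is onto, so there is $z\in M_k$ with $f(z)=f(y)$ for all $f\in E$.
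\end{proof}

\subsection{Main example}
We relabel the system \eqref{OP} as $(x_{k,i},x_{k,i}^*)$, where $i\in\Z$ if $k=0$, and $i\ge0$ if $k\ge1$. Let $V$ be the linear span of the $x_{k,i}$.

For $j\ge1$ put $t_j=10^j$. Fix positive integers $k_j\le j$ such that the sequence $(k_j)_j$ takes every positive integer value infinitely often. Define
$$w_{0,i}=\begin{cases}2^{-3i^2}& i\ge0,\\ 2^{|i|^3}& i<0,\end{cases}
\qquad
w_{k,i}=2^{-ki-i^2}\prod_{j:\ k_j=k,\ t_j\le i}2^{-t_{j+1}^3}\quad(k\ge1).$$
The vectors
$$e_{k,i}=\frac{x_{k,i}}{w_{k,i}}\quad(k\ge1),\qquad e_{0,i}=\frac{x_{0,i}}{w_{0,i}}+\sum_{1\le k\le i}e_{k,i}$$
form an algebraic basis of $V$. If $u=\sum u_{k,i}e_{k,i}\in V$, then
\begin{equation}\label{coord}
w_{0,i}\,x_{0,i}^*(u)=u_{0,i},\qquad
w_{k,i}\,x_{k,i}^*(u)=\begin{cases}u_{k,i}+u_{0,i}& 1\le k\le i,\\ u_{k,i}& k>i\ge0.\end{cases}
\end{equation}
Let $S:V\to V$ be the backward shift $Se_{k,i}=e_{k,i-1}$, with the convention that $e_{k,i}=0$ when $k\ge1$ and $i<0$.

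\begin{theorem}\label{compact}
The map $S$ extends to a nuclear operator on $X$ with dense range, which is weakly supercyclic and is not supercyclic.
\end{theorem}

For $k\ge1$ consider the invariant subspace
$$M_k=\{u\in V:\ u_{0,i}+u_{k,i}=0\text{ for all }i\ge0\},$$
and let $J$ be the norm closure of $\bigcup_kM_k$. After checking that $S$ is nuclear, we will see that $J$ is weakly dense and that the closure of some projective orbit contains $J$. These two facts give weak supercyclicity. The last step excludes supercyclicity.

\begin{proof}[Proof that $S$ is nuclear]
For $k\ge1$ we have $Sx_{k,0}=0$, and $\|Sx_{k,i}\|=w_{k,i}/w_{k,i-1}\le2^{-k-i}$ if $i\ge1$. For $k=0$,
$$Sx_{0,i}=\frac{w_{0,i}}{w_{0,i-1}}\,x_{0,i-1}-\frac{w_{0,i}}{w_{i,i-1}}\,x_{i,i-1},$$
where the second term is present only when $i\ge1$. The first coefficient is at most $2^{-|i|}$. If $k_j=i$ then $t_j\ge j\ge i$, so the product in the definition of $w_{i,i-1}$ is empty. Thus $w_{i,i-1}\ge2^{-2i^2}$, and the second coefficient is at most $2^{-i^2}$.

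Hence $\sum\|Sx_{k,i}\|<\infty$, and $x\mapsto\sum x_{k,i}^*(x)Sx_{k,i}$ is a nuclear extension of $S$. Its range contains $V$.
\end{proof}

\begin{proof}[Proof that $J$ is weakly dense]
Let $0\ne g_k\in M_k^\perp$ for each $k$. The space $M_k$ contains $e_{l,i}$ for $l\ne0,k$. It also contains $e_{0,i}$ for $i<0$, and $e_{0,i}-e_{k,i}$ for $i\ge0$. Since $g_k$ does not vanish on $V$, there is $i_k$ with $g_k(e_{k,i_k})\ne0$. On the other hand $g_k(e_{l,i_l})=0$ for $l\ne k$. So the $g_k$ are linearly independent, and Lemma \ref{union} applies.
\end{proof}

\begin{proof}[Proof that the closure of a projective orbit contains $J$]
Fix $k\ge1$, $y\in M_k$ and $u\in V$. Choose $m\ge k$ such that $u_{l,i}=y_{l,i}=0$ unless $l\le m$ and $|i|\le m$. Let $j$ tend to infinity along the indices with $k_j=k$, and put
$$n=5t_j,\qquad\lambda=2^{n^3/2}.$$
We may assume that $n>2m$. The implied constants below depend only on $u$, $y$ and $m$.

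First, $S^nu=\sum_iu_{0,i}e_{0,i-n}$. Hence $\|\lambda S^nu\|=O(2^{n^3/2-(n-m)^3})$, which tends to $0$.

Next, let
$$z=\sum_{l,i}y_{l,i}\,e_{l,i+n}-\sum_{i<0}y_{0,i}\,e_{k,i+n}.$$
Then $S^nz=y$ and $z\in M_k$. By \eqref{coord}, $x_{l,i}^*(z)$ can be nonzero only if $l\ne k$, $|i-n|\le m$ and $l\le i$. There are $O(n)$ such pairs, and for each of them $|x_{l,i}^*(z)|=O(1/w_{l,i})$.

For these pairs $i<2n=t_{j+1}$ and $l\ne k_j$, so only indices smaller than $j$ occur in the product defining $w_{l,i}$. Since $t_2^3+\dots+t_j^3\le2t_j^3$, we get
$$1/w_{l,i}\le2^{12n^2+2t_j^3}=2^{12n^2+2n^3/125}.$$
Consequently $z/\lambda\to0$, while $\lambda S^n(u+z/\lambda)\to y$.

As $V$ is dense, for every $y\in\bigcup_kM_k$ and $\delta>0$ the open set
$$\{x\in X:\ \|\lambda S^nx-y\|<\delta\text{ for some }\lambda\in\K,\ n\in\N\}$$
is dense. Let $y$ run over a countable dense subset of $\bigcup_kM_k$, and $\delta$ over the positive rationals. Baire's theorem gives the required vector.
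\end{proof}

\begin{proof}[Proof that $S$ is not supercyclic]
For $k\ge1$ let $\varphi_k=x_{0,0}^*+x_{k,0}^*$. Then $\|\varphi_k\|\le2\kappa$ and $\varphi_k(x_{0,0})=1$. By \eqref{coord}, for $n\ge k$,
$$\varphi_k\circ S^n=w_{k,n}\,x_{k,n}^*,\qquad x_{0,-n}^*\circ S^n=2^{-n^3}x_{0,0}^*.$$
These identities hold on $V$, and hence on $X$.

For $t_j\le n<t_{j+1}$ put $k(n)=k_j$. Then $k(n)\le n$ and $w_{k(n),n}\le2^{-n^2-n^3}$. Therefore, if $x_{0,0}^*(x)\ne0$ and $n\ge10$,
\begin{equation}\label{blocked}
|\varphi_{k(n)}(S^nx)|\le\frac{\kappa^2\|x\|}{|x_{0,0}^*(x)|}\,2^{-n^2}\,\|S^nx\|.
\end{equation}

Suppose that $x$ is a supercyclic vector. Deleting finitely many lines from a dense subset of $X$ leaves a dense set. So, replacing $x$ by an iterate, we may assume that $x_{0,0}^*(x)\ne0$. For the same reason there are $n_l\to\infty$ and scalars $\lambda_l$ with $\lambda_lS^{n_l}x\to x_{0,0}$. Then $\varphi_{k(n_l)}(\lambda_lS^{n_l}x)\to1$, whereas this sequence tends to $0$ by \eqref{blocked}.
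\end{proof}

\section{Existence of weakly hypercyclic, non supercyclic operators on arbitrary Banach spaces}

By Proposition \ref{obstruction}, it only remains to find $A\in\mathcal M$ such that $T_A$ is weakly hypercyclic. Let $\mathcal N$ be the closure in $\mathcal M$ of the set of finite nilpotent matrices. We will show that a generic element of $\mathcal N$ has this property.

The idea is the following. A nilpotent matrix is similar to arbitrarily small multiples of itself, so we can adjoin many copies of it at little cost. With the new coordinates we build a finite set of vectors that surrounds a given target in the weak sense and lies in the same level set as the initial vector. We then perturb the matrix so that an orbit visits all these vectors. The perturbation creates small nonzero eigenvalues, which we remove at the end.

We begin with three finite dimensional lemmas. Let $A$ be a $d\times d$ matrix with $A^d=0\ne A^{d-1}$. Let $R=\K[A]$ be the commutative algebra of polynomials in $A$, which has dimension $d$. For $u,v\in R^K$ we write $u\cdot v=\sum_lu_lv_l\in R$, and we embed $R^K$ in $R^{K'}$, $K'\ge K$, by adding zeros. If $C$ is a matrix with entries in $R$, then $C^\top$ denotes its transpose over $R$, in which the individual entries are not transposed.

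\begin{lemma}\label{visit}
Let $(u^l,v^l)\in R^K\times R^K$, $0\le l\le L$, be such that $u^l\cdot v^l$ does not depend on $l$, and put $n_l=2^l-1$. There is $K'\ge K$ with the following property. For all small $t>0$ there are $u(t),v(t)\in R^{K'}$ and a $K'\times K'$ matrix $C_t$ over $R$ such that
$$\lim_{t\to0}\big(e^{n_lC_t}u(t),\,e^{-n_lC_t^\top}v(t)\big)=(u^l,v^l),\qquad0\le l\le L.$$
\end{lemma}
\begin{proof}
Let $h=2^{L+1}+1$ and $\Sigma=\{n_0,\dots,n_L\}\subset\Z_h$. The differences $n_l-n_{l'}$, $l\ne l'$, are nonzero and pairwise distinct modulo $h$. For $i\in\Z_h$ put $(\bar u_i,\bar v_i)=(u^l,v^l)$ if $i=n_l$, and $(\bar u_i,\bar v_i)=(0,0)$ if $i\notin\Sigma$. By the hypothesis and the property of the differences, there is a function $c:\Z_h\to R$ with $c(i-j)=\bar u_i\cdot\bar v_j$ for $i,j\in\Sigma$. Thus
$$E_{ij}:=c(i-j)-\bar u_i\cdot\bar v_j$$
vanishes on $\Sigma\times\Sigma$.

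Let $K'=K+h$, and let $(\varepsilon_i)_{i\in\Z_h}$ be the canonical basis of $R^h$. Put $\mu_i=t$ for $i\in\Sigma$ and $\mu_i=1/t$ otherwise. Define vectors of $R^K\times R^h=R^{K'}$ by
$$U_i=(\bar u_i,\ \mu_i\varepsilon_i),\qquad V_j=\Big(\bar v_j,\ \sum_i\mu_i^{-1}(E_{ij}+t^2\delta_{ij})\varepsilon_i\Big).$$
For $j\in\Sigma$, the second component of $V_j$ is $t\varepsilon_j+t\sum_{i\notin\Sigma}E_{ij}\varepsilon_i$. Hence $(U_{n_l},V_{n_l})\to(u^l,v^l)$ as $t\to0$. Moreover,
$$U_i\cdot V_j=c(i-j)+t^2\delta_{ij}\qquad(i,j\in\Z_h).$$

Let $U$ and $V$ be the matrices with columns $U_i$ and $V_j$. The matrix $H=V^\top U$ commutes with the cyclic shift $\sigma:\varepsilon_i\mapsto\varepsilon_{i+1}$. It is a fixed matrix plus $t^2I$, so it is invertible over $R$ for small $t>0$. Since $h$ is odd, $-1$ is not an eigenvalue of $\sigma$. Thus the principal logarithm $\Theta$ of $\sigma$ is a real polynomial in $\sigma$, and it commutes with $H$. Set
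$$C_t=U\Theta H^{-1}V^\top .$$
Then $C_tU=U\Theta$ and $V^\top C_t=\Theta V^\top$. Because $\sigma^\top=\sigma^{-1}$, it follows that
$$e^{nC_t}U=U\sigma^n,\qquad e^{-nC_t^\top}V=V\sigma^n\qquad(n\ge0).$$
We take $u(t)=U_0$ and $v(t)=V_0$.
\end{proof}

\begin{lemma}\label{elliptic}
There are $d\times d$ matrices $A_\tau$ and invertible matrices $\Delta_\tau$, $\tau\in\N$, such that, as $\tau\to\infty$,
$$A_\tau\to A,\qquad e^{\tau A_\tau}=I,\qquad\Delta_\tau A_\tau\Delta_\tau^{-1}=\tau^{-1}A_1,\qquad\|\Delta_\tau^{\pm1}\|=O(\tau^d).$$
\end{lemma}
\begin{proof}
Take a basis $f_1,\dots,f_d$ with $Af_i=f_{i+1}$ for $i<d$ and $Af_d=0$. Choose a real polynomial $s^d+\sum_{i=1}^dc_is^{i-1}$ whose roots are simple and belong to $2\pi\sqrt{-1}\,\Z$. Let $A_1$ be its companion matrix, that is, $A_1f_i=f_{i+1}$ for $i<d$ and $A_1f_d=-\sum_ic_if_i$. Then $e^{A_1}=I$.

Put $\Delta_\tau f_i=\tau^{-i}f_i$ and $A_\tau=\tau^{-1}\Delta_\tau^{-1}A_1\Delta_\tau$. We have $A_\tau f_i=f_{i+1}$ for $i<d$, and $A_\tau f_d=-\sum_ic_i\tau^{i-d-1}f_i\to0$. The other properties are immediate.
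\end{proof}

The next lemma will remove the eigenvalues. It is important that the error decays exponentially with the number of new coordinates.

\begin{lemma}\label{completion}
Let $r>0$, let $B$ be a $p\times p$ matrix with $\|B\|\le r/4$, and let $m\ge1$. There are a matrix $B'$ of size $mp$ and a nilpotent matrix $\widetilde B$ of size $(m+1)p$ such that
$$\|B'\|\le2r,\qquad\|\widetilde B-B\oplus B'\|\le r2^{-m}.$$
\end{lemma}
\begin{proof}
Define $\widetilde B(u_0,\dots,u_m)=(u_0',\dots,u_m')$ on $(\K^p)^{m+1}$ by
\begin{align*}
u_0'&=Bu_0+r2^{-m}u_1,\\
u_i'&=ru_{i+1}-r(B/r)^iu_1\qquad(1\le i<m),\\
u_m'&=-r(B/r)^mu_1-r2^m(B/r)^{m+1}u_0 .
\end{align*}
In the coordinates $z_0=u_0$ and $z_i=B^iu_0+2^{-m}r^iu_i$, $1\le i\le m$, these formulas read $z_i'=z_{i+1}$ for $i<m$ and $z_m'=0$. So $\widetilde B$ is nilpotent.

Let $B'$ be the block of $\widetilde B$ corresponding to $u_1,\dots,u_m$. Then $\|B'\|\le r+r\sum_{i\ge1}4^{-i}\le2r$. The two off-diagonal blocks have norms at most $r2^{-m}$ and $r2^m4^{-m-1}$.
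\end{proof}

We now place the copies of $A$ inside $X$. Let $\delta_1=1$ and let $\delta_2,\delta_3,\dots$ be positive numbers. Since $A$ is nilpotent, there are invertible matrices $D_l$ with $D_1=I$ and $D_lAD_l^{-1}=\delta_lA$. Put
$$A^{(K)}=\delta_1A\oplus\dots\oplus\delta_KA.$$
Fix cyclic vectors $\mathbf p$ for $A$ and $\mathbf q$ for $A^t$. The maps $\alpha\mapsto\alpha\mathbf p$ and $\alpha\mapsto\alpha^t\mathbf q$ are linear bijections from $R$ onto $\K^d$. Identifying $(\K^d)^K$ with $\K^{dK}$, we define a linear map $\Lambda:R^K\times R^K\to X$ by
$$\Lambda(u,v)=\iota\Big((D_lu_l\mathbf p)_{l\le K},\ \big((D_l^t)^{-1}v_l^t\mathbf q\big)_{l\le K}\Big).$$
These maps are compatible when $K$ increases.

\begin{proposition}\label{realize}
Let $C$ be a $K\times K$ matrix over $R$. There are finite nilpotent matrices $\widetilde A_\tau$, $\tau\in\N$, such that $|\widetilde A_\tau-A^{(K)}|\to0$ and
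$$\lim_{\tau\to\infty}T_{\widetilde A_\tau}^{\,n\tau}\,\Lambda(u,v)=\Lambda\big(e^{nC}u,\,e^{-nC^\top}v\big)$$
for all $n\in\N$ and $u,v\in R^K$.
\end{proposition}
\begin{proof}
Write each entry of $C$ as a polynomial in $A$. For a $d\times d$ matrix $Y$, let $C(Y)$ be the block matrix of size $p=dK$ obtained by substituting $Y$ for $A$. Let $D=D_1\oplus\dots\oplus D_K$ and, with the notation of Lemma \ref{elliptic}, put
$$G_\tau=D\big(A_\tau^{\oplus K}+\tau^{-1}C(A_\tau)\big)D^{-1}.$$
Then $G_\tau\to A^{(K)}$. The two summands commute and $e^{\tau A_\tau}=I$. Hence, for every $n\in\Z$,
$$e^{n\tau G_\tau}=De^{nC(A_\tau)}D^{-1}\longrightarrow De^{nC(A)}D^{-1}.$$
Because $R$ is commutative, the matrix $C(A)^t$ sends $(v_l^t\mathbf q)_l$ to $((C^\top v)_l^t\mathbf q)_l$. So \eqref{finite} and the definition of $\Lambda$ give
\begin{equation}\label{limit}
T_{G_\tau}^{\,n\tau}\,\Lambda(u,v)\longrightarrow\Lambda\big(e^{nC}u,\,e^{-nC^\top}v\big).
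\end{equation}

It remains to replace $G_\tau$ by a nilpotent matrix. We have $G_\tau=\tau^{-1}Z_\tau^{-1}B_\tau Z_\tau$, where
$$Z_\tau=\Delta_\tau^{\oplus K}D^{-1},\qquad B_\tau=A_1^{\oplus K}+C(\tau^{-1}A_1).$$
Choose $r>0$ with $\|B_\tau\|\le r/4$ for all $\tau$. Apply Lemma \ref{completion} to $B_\tau$ with $m=\lceil\tau^{1/8}\rceil$, obtaining $B_\tau'$ and $\widetilde B_\tau$. Define
$$\widetilde A_\tau=\tau^{-1}(Z_\tau\oplus I)^{-1}\,\widetilde B_\tau\,(Z_\tau\oplus I).$$
This matrix is nilpotent and has size $(m+1)p=O(m)$. Since $\|Z_\tau^{\pm1}\|=O(\tau^d)$,
$$\|\widetilde A_\tau-G_\tau\oplus\tau^{-1}B_\tau'\|=O(\tau^{2d}2^{-m}).$$
By \eqref{crude},
$$|\widetilde A_\tau-G_\tau|=O(m^4\tau^{-1})+O(m^4\tau^{2d}2^{-m})\longrightarrow0,$$
and so $|\widetilde A_\tau-A^{(K)}|\to0$.

Fix $n\in\N$. The matrices $\widetilde B_\tau$ and $B_\tau\oplus B_\tau'$ have norm at most $3r$. From the inequality $\|e^Y-e^{Y'}\|\le\|Y-Y'\|e^{\max(\|Y\|,\|Y'\|)}$ we obtain
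$$\big\|e^{\pm n\tau\widetilde A_\tau}-e^{\pm n\tau G_\tau}\oplus e^{\pm nB_\tau'}\big\|=O(\tau^{2d}2^{-m}).$$
The same bound holds for the transposes. The vector $\Lambda(u,v)$ is the image under $\iota$ of two fixed vectors of $\K^p$. Thus, by \eqref{finite} and \eqref{crude},
$$\big\|T_{\widetilde A_\tau}^{\,n\tau}\Lambda(u,v)-T_{G_\tau}^{\,n\tau}\Lambda(u,v)\big\|=O(m^3\tau^{2d}2^{-m})\longrightarrow0.$$
Together with \eqref{limit}, this finishes the proof.
\end{proof}

\begin{theorem}\label{generic}
The pairs $(A,x)\in\mathcal N\times X$ such that the orbit of $x$ under $T_A$ is weakly dense form a residual set.
\end{theorem}

Let $Y$ be a countable dense subset of the linear span of $(x_n)_n$. For $y\in Y$ and $k\in\N$, let $\mathcal U(y,k)$ be the set of pairs $(A,x)\in\mathcal N\times X$ for which there is a nonempty finite set $F\subset\N$ with
$$\rho_k\big(\{T_A^nx-y:n\in F\}\big)<1/k.$$
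These sets are open by Lemma \ref{rho} i). If $(A,x)$ belongs to all of them, then by Lemma \ref{rho} ii) the weak closure of the orbit of $x$ contains $Y$, and so it equals $X$. The theorem will follow once we show that each $\mathcal U(y,k)$ is dense.

\begin{proof}[Proof that $\mathcal U(y,k)$ is dense]
Every nilpotent $d\times d$ matrix is a limit of matrices $A$ with $A^d=0\ne A^{d-1}$. To see this, put it in strictly triangular form and perturb the superdiagonal. It is therefore enough to approximate a pair $(A,x)$ where $A$ is such a matrix and both $x$ and $y$ belong to $\iota(\K^d\times\K^d)$.

Let $\epsilon>0$. Choose $\delta_2,\delta_3,\dots>0$ so small that $\sum_{l\ge2}(ld)^4\delta_l\|A\|<\epsilon$. By \eqref{crude},
\begin{equation}\label{cheap}
|A^{(K)}-A|<\epsilon\qquad\text{for every }K.
\end{equation}
Let $\Lambda$ be the corresponding map. Using only the first copy of $R$, we can write $x=\Lambda(\alpha,\beta)$ and $y=\Lambda(\alpha',\beta')$ with $\alpha,\beta,\alpha',\beta'\in R$.

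Put $\gamma=\alpha\beta-\alpha'\beta'$ and $K=2k+2$. For $\theta\in\R^{2k+1}$ define vectors of $R^K$ by
$$u_\theta=(\alpha',\theta_1\gamma,\dots,\theta_{2k+1}\gamma),\qquad v_\theta=(\beta',\theta_1I,\dots,\theta_{2k+1}I).$$
If $\theta$ has Euclidean norm one, then $u_\theta\cdot v_\theta=\alpha'\beta'+\gamma=\alpha\beta$. The map $\theta\mapsto\Lambda(u_\theta,v_\theta)-y$ is $\R$-linear. So Lemma \ref{rho} iii) provides pairs $(u^l,v^l)\in R^K\times R^K$, $1\le l\le L$, such that
$$u^l\cdot v^l=\alpha\beta,\qquad\rho_k\big(\{\Lambda(u^l,v^l)-y:1\le l\le L\}\big)\le\frac1{2k}.$$

Apply Lemma \ref{visit} to these pairs together with $(u^0,v^0)=(\alpha,\beta)$. The number $K'$ does not depend on $t$, and $\Lambda$ is continuous on $R^{K'}\times R^{K'}$. Hence, fixing $t$ small, we find $u,v\in R^{K'}$ and a matrix $C$ over $R$ such that $x':=\Lambda(u,v)$ satisfies $\|x'-x\|<\epsilon$ and
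$$\big\|\Lambda\big(e^{n_lC}u,e^{-n_lC^\top}v\big)-\Lambda(u^l,v^l)\big\|<\frac1{4k},\qquad1\le l\le L.$$
By Proposition \ref{realize} and \eqref{cheap}, for $\tau$ large the nilpotent matrix $\widetilde A_\tau$ satisfies $|\widetilde A_\tau-A|<\epsilon$ and
$$\big\|T_{\widetilde A_\tau}^{\,n_l\tau}x'-\Lambda(u^l,v^l)\big\|<\frac1{4k},\qquad1\le l\le L.$$
Lemma \ref{rho} i) shows that $(\widetilde A_\tau,x')\in\mathcal U(y,k)$.
\end{proof}

\begin{theorem}\label{main}
Every separable infinite dimensional Banach space $X$, real or complex, supports an invertible operator $T$ such that
\begin{enumerate}
\item $T-I$ is nuclear and has dense range;
\item $T$ and $T^{-1}$ are weakly hypercyclic;
\item $\bigcup_{n\ge0}T^nE$ is nowhere dense for every finite dimensional subspace $E$ of $X$.
\end{enumerate}
In particular, $T$ is neither hypercyclic nor supercyclic.
\end{theorem}
\begin{proof}
The space $\mathcal N\times X$ is complete, and $(A,x)\mapsto(-A,x)$ is a homeomorphism of it. By Theorem \ref{generic} and Baire's theorem, there is $A\in\mathcal N$ such that both $T=T_A$ and $T^{-1}=T_{-A}$ are weakly hypercyclic. Proposition \ref{obstruction} gives (3).

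We already know that $T-I$ is nuclear. A functional that vanishes on its range is constant along every orbit of $T$. Since one of these orbits is weakly dense, the functional is zero.
\end{proof}

\begin{remark}
The operators of Theorems \ref{compact} and \ref{main} commute with compact operators with dense range, namely $S$ and $T-I$. By \cite[Proposition 6.1]{Sh07}, quoted in the Introduction, in the complex case neither of them is weakly sequentially supercyclic. Thus that proposition does not extend from weak sequential density to weak density on any separable infinite dimensional complex Banach space.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} S.~I. Ansari, \emph{Existence of hypercyclic operators on topological vector spaces}, J. Funct. Anal. 148 (1997), 384--390.

\bibitem{AFV} C. Apostol, C. Foia\c{s} and D. Voiculescu, \emph{On the norm-closure of nilpotents II}, Rev. Roumaine Math. Pures Appl. 19 (1974), 549--577.

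\bibitem{AH} S.~A. Argyros and R.~G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54.

\bibitem{BGM} C. Badea, S. Grivaux and V. M\"uller, \emph{Epsilon-hypercyclic operators}, Ergodic Theory Dynam. Systems 30 (2010), 1597--1606.

\bibitem{BM06} F. Bayart and \'E. Matheron, \emph{Hyponormal operators, weighted shifts and weak forms of supercyclicity}, Proc. Edinb. Math. Soc. 49 (2006), 1--15.

\bibitem{BM09} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{Be} L. Bernal-Gonz\'alez, \emph{On hypercyclic operators on Banach spaces}, Proc. Amer. Math. Soc. 127 (1999), 1003--1010.

\bibitem{CM} R. Cardeccia and S. Muro, \emph{Orbits of homogeneous polynomials on Banach spaces}, arXiv:1806.11543.

\bibitem{CS} K.~C. Chan and R. Sanders, \emph{A weakly hypercyclic operator that is not norm hypercyclic}, J. Operator Theory 52 (2004), 39--59.

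\bibitem{KD} C.~S. Kubrusly and B.~P. Duggal, \emph{On weak supercyclicity II}, Czechoslovak Math. J. 68 (2018), 371--386.

\bibitem{OP} R.~I. Ovsepian and A. Pe{\l}czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. 54 (1975), 149--159.

\bibitem{Sal} H.~N. Salas, \emph{A hypercyclic operator whose adjoint is also hypercyclic}, Proc. Amer. Math. Soc. 112 (1991), 765--770.

\bibitem{San} R. Sanders, \emph{Weakly supercyclic operators}, J. Math. Anal. Appl. 292 (2004), 148--159.

\bibitem{Sh07} S. Shkarin, \emph{Non-sequential weak supercyclicity and hypercyclicity}, J. Funct. Anal. 242 (2007), 37--77; arXiv:1209.1462.

\bibitem{Sh12} S. Shkarin, \emph{Orbits of coanalytic Toeplitz operators and weak hypercyclicity}, arXiv:1210.3191.

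\end{thebibliography}
\end{document}
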